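\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}

\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\calI}{{\mathcal{I}}}
\newcommand{\calJ}{{\mathcal{J}}}
\newcommand{\calN}{{\mathcal{N}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\fran}{\mathfrak{n}}
\newcommand{\frap}{\mathfrak{p}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}

\newtheorem{theorem}{Theorem}[section]
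\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Local Picard groups and cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lefschetz theorem of Bhatt and de Jong for local Picard groups from hypersurfaces to arbitrary closed subschemes. For a complete normal local ring of dimension $d$ containing $\Q$, we compute the kernel of restriction along any ideal of cohomological dimension at most $d-3$. In positive and mixed characteristic, this hypothesis turns out to be insufficient; we show that the kernel is $p^\infty$-torsion once the matching bound on \'etale cohomological dimension is added.
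\end{abstract}

\maketitle

A line bundle on the punctured spectrum of a local ring is often determined by its restriction to a hypersurface. Grothendieck proved this in \cite[Expos\'e XI]{SGA2} for hypersurfaces of depth $\geq 3$, and Koll\'ar \cite{KollarGL} predicted that part of the depth assumption could be traded for one on dimension. Bhatt and de Jong \cite{BdJ} then treated excellent normal rings of dimension $\geq 4$ containing a field: restriction to a hypersurface has $p^\infty$-torsion kernel in characteristic $p$, and is injective in characteristic $0$ if the hypersurface has depth $\geq 2$. In this paper, the hypersurface is replaced by an arbitrary closed subscheme, and the number of equations by cohomological dimension.

\subsection*{Statement of results}
Let $(A,\fram)$ be an excellent normal local ring of dimension $d$, and let $I \subset \fram$ be a non-zero ideal. Put $V = \Spec(A) - \{\fram\}$, $V_0 = \Spec(A/I) - \{\fram\}$, $U = V - V_0$, and
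\[ K = \ker\big(\Pic(V) \to \Pic(V_0)\big). \]
Write $\cd(I)$ for the largest $j$ with $H^j_I(A) \neq 0$. For a prime $\ell$ invertible in $A$, write $\cd_\ell(U^\sh)$ for the \'etale $\ell$-cohomological dimension of the base change of $U$ to the strict henselisation $A^\sh$. Our main result is:

\begin{theorem}
\label{thm:main}
Assume $\cd(I) \leq d-3$.
\begin{enumerate}
\item If $A/\fram$ has characteristic $0$, then there is an injective homomorphism
\[ \log: K \to \ker\big(H^2_\fram(A) \to H^2_\fram(A/I)\big), \]
which is bijective if $A$ is complete. In particular, $K = 0$ if $\depth_\fram(A) \geq 3$.
\item If $A/\fram$ has characteristic $p > 0$, and $\cd_\ell(U^\sh) \leq 2d-4$ for some prime $\ell \neq p$, then $K$ is $p^\infty$-torsion.
\end{enumerate}
\end{theorem}

Both bounds hold when $U$ is a union of $d-3$ affine open subschemes (Remark \ref{rmk:affine}), for instance when $I$ is generated up to radical by $d-3$ elements. No assumption is made on the depth of $A/I$, which may be non-reduced and have components of different dimensions. Taking $I = (f)$ recovers the theorem of \cite{BdJ}; in this case (1) says that $K \simeq f \cdot H^2_\fram(A)$ for complete $A$, while (2) also applies in mixed characteristic.

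In view of (1), one would expect the \'etale hypothesis in (2) to be superfluous. It is so when $d = 4$, but not in general:

\begin{theorem}
\label{thm:counter}
Let $p$ be a prime and $c \geq 2$. Both in characteristic $p$ and in mixed characteristic $(0,p)$, there are pairs $(A,I)$ as above with $d = 2c+1$ and $\cd(I) \leq c \leq d-3$ such that $K$ contains an element of infinite order.
\end{theorem}

The same construction shows that Theorem \ref{thm:main} is sharp: $d-3$ cannot be raised to $d-2$ in (1), and $2d-4$ cannot be raised to $2d-3$ in (2).

For hypersurfaces of depth $\geq 2$, injectivity has been extended since \cite{BdJ} to all characteristics and to $S_2$ rings; see \cite[Theorem 9]{KollarMaps} and \cite[Tag 0F2B]{Stacks}. The closest earlier results that we know are those of Koll\'ar for rings essentially of finite type over a field. He shows that the kernel of restriction to a hypersurface is unipotent if $d \geq 4$ \cite[Theorem 7]{KollarMaps}, and that $K$ lies in the local $\Pic^\tau$ whenever $\Spec(A/I)$ contains the support of a complete intersection of dimension $\geq 3$ \cite[Theorem 4]{KollarMaps}. The latter result allows non-normal rings, which we do not treat. On the other hand, Theorem \ref{thm:main} applies when no such complete intersection exists (Example \ref{ex:noci}). For smooth projective varieties, the use of cohomological dimension in Lefschetz theorems goes back to Hartshorne \cite{HartshorneAmple}; see also \cite{Ottem,dFL}.

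\subsection*{An outline of the proof}
The argument of \cite{BdJ} passes to the absolute integral closure $\overline{A}$, and lifts a trivialisation from each infinitesimal neighbourhood of $V_0$ to the next. This relies on $I^n/I^{n+1}$ being free over $A/I$, so we have to proceed differently.

In residue characteristic $p$, we keep the idea of working over $\overline{A}$, and consider fractional powers $L^{q/r}$ of a given $L \in K$, where $q$ is a large power of $p$ and $r \geq q$ is a power of $\ell$. The exponent $q/r$ is small $p$-adically and is at most $1$ as a real number. The first property makes $L^{q/r}$ trivial to high order along $V_0$, provided the root is compatible with the trivialisation of $L$; the \'etale hypothesis guarantees this. The second property bounds the trace ideal of $L^{q/r}$ independently of $q$. Together they allow us to approximate formal sections by algebraic ones well enough to conclude that $L$ is torsion.

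In characteristic $0$, Theorem \ref{thm:counter} stands in the way of a direct reduction modulo $p$. Instead, we take the logarithm of $L$ on the formal completion of $V$. Vanishing and injectivity theorems show that this logarithm becomes algebraic on a resolution of singularities. It then descends to $V$ because $\Z$ is Zariski dense in the closed unit disc over $k((x))$.

\section{The kernel of restriction}
\label{sec:kernel}

This section contains the proof of Theorem \ref{thm:main}. Generalities are collected in \S \ref{ss:formal}. Part (2) is proved in \S \ref{ss:charp}, and part (1) in \S \ref{ss:char0}, except for one statement about the exponential that is postponed to \S \ref{ss:density}.

\subsection{Formal geometry along an ideal}
\label{ss:formal}

\begin{notation}
\label{not:setup}
Let $A$, $\fram$, $d$, $I$, $V$, $U$ and $K$ be as in the introduction, with $d \geq 3$, and put $X = \Spec(A)$. For an $X$-scheme $Y$, put $Y_0 = Y \times_X \Spec(A/I)$, and let $\Pic(Y,Y_0)$ be the group of isomorphism classes of pairs $(L,u)$, where $L$ is a line bundle on $Y$ and $u$ is a trivialisation of $L|_{Y_0}$. If $Y$ is noetherian, then $\widehat{Y}$ is its formal completion along $Y_0$, and $\widehat{F}$ is the completion of a coherent sheaf $F$. Base change to an $A$-algebra $B$ is indicated by a subscript $B$, and Matlis duality by $(-)^\vee$.
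\end{notation}

Recall that $H^j_I(M) = 0$ for every $A$-module $M$ and every $j > \cd(I)$. Consequently, $\cd(IB) \leq \cd(I)$ for any noetherian $A$-algebra $B$. As $\cd(I) \geq 1$, we also have
\begin{equation}
\label{eq:cdU}
H^j(U,F) = 0 \quad \text{for } j \geq \cd(I) \text{ and } F \text{ quasi-coherent.}
\end{equation}
As in \cite{BdJ}, we are free to enlarge $A$:

\begin{lemma}
\label{lem:basechange}
Let $B$ be the $\fram$-adic completion or the strict henselisation of $A$. Then $B$ is an excellent normal local ring of dimension $d$, and $\Pic(V) \to \Pic(V_B)$ is injective.
\end{lemma}
\begin{proof}
The first claim is standard. For $L \in \Pic(V)$, the $A$-module $H^0(V,L)$ is finite, and it is free exactly when $L$ is trivial. Its formation commutes with flat base change, and freeness descends along $A \to B$.
\end{proof}

The group $H^1(\widehat{Y}, 1 + I\calO_{\widehat{Y}})$ classifies line bundles on $\widehat{Y}$ with a trivialisation over $Y_0$. We write it additively.

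\begin{lemma}
\label{lem:formalgroup}
\leavevmode
\begin{enumerate}
\item If $Y$ is noetherian and $\ell$ is a prime invertible in $A$, then $\ell$ acts bijectively on $H^1(\widehat{Y}, 1 + I\calO_{\widehat{Y}})$.
\item If $p \in \fram$, then $G_n := H^1(V_0, (1+I\calO_V)/(1+I^n\calO_V))$ is $p^\infty$-torsion for all $n \geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The binomial series for $(1+a)^{1/\ell}$ has coefficients in $\Z[1/\ell]$, so $\ell$ already acts bijectively on the sheaf in (1). The group $G_n$ is a successive extension of subquotients of the modules $H^1(V,I^i\calO_V/I^{i+1}\calO_V) = H^2_\fram(I^i/I^{i+1})$. Each element of such a module is killed by a power of $\fram$, which gives (2).
\end{proof}

We shall apply the bound on $\cd(I)$ to modules that are not finitely generated, so we need it in a uniform form.

\begin{lemma}
\label{lem:uniformtor}
Fix $j > \cd(I)$ and $m \geq 1$. For $n \gg m$, the map $\Tor_j^A(M,A/I^n) \to \Tor_j^A(M,A/I^m)$ vanishes for all $A$-modules $M$ simultaneously.
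\end{lemma}
\begin{proof}
Let $P_\bullet$ be a free resolution of $A/I^m$, and put $Q = \coker(P_{j+1} \to P_j)$. The projection $P_j \to Q$ defines a class $\upsilon \in \Ext^j_A(A/I^m,Q)$. For any module $M'$, each class in $\Ext^j_A(A/I^m,M')$ is the image of $\upsilon$ under some map $Q \to M'$. Since $H^j_I(Q) = 0$, the class $\upsilon$ dies in $\Ext^j_A(A/I^n,Q)$ for $n \gg m$. For such $n$, the map $\Ext^j_A(A/I^m,M') \to \Ext^j_A(A/I^n,M')$ vanishes for all $M'$. For $M' = M^\vee$, this is the Matlis dual of the map in the statement.
\end{proof}

\subsection{Residue characteristic $p$}
\label{ss:charp}

Let $\overline{A}$ be an absolute integral closure of $A$, and write $\overline{Y} = Y_{\overline{A}}$. We shall deduce Theorem \ref{thm:main} (2) from the following criterion, which needs a weaker bound on $\cd(I)$.

\begin{theorem}
\label{thm:charp}
Assume that $A$ is strictly henselian of residue characteristic $p > 0$, and that $\cd(I) \leq d-2$. Fix a prime $\ell \neq p$ and a pair $(L,u) \in \Pic(V,V_0)$. Then $L$ is $p^\infty$-torsion if and only if the image of $(L,u)$ in $\Pic(\overline{V},\overline{V}_0)$ is divisible by every power of $\ell$.
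\end{theorem}

The assumptions of Theorem \ref{thm:charp} on $A$ and $I$ are in force until the end of its proof. By an {\em extension} we mean a normal subring $B \subset \overline{A}$ that contains $A$ and is finite over it. Each extension is an excellent strictly henselian local domain of dimension $d$ with punctured spectrum $V_B$, and $\overline{A}$ is the filtered union of the extensions. We first dispose of torsion prime to $p$; the argument by cyclic covers is the one used for hypersurfaces in \cite{KollarMaps}.

\begin{lemma}
\label{lem:primetop}
\leavevmode
\begin{enumerate}
\item The scheme $(V_B)_0$ is connected for every extension $B$.
\item Every unit on $V_0$ has an $n$-th root for each $n$ prime to $p$.
\item Every torsion element of $K$ is killed by a power of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, then $\sqrt{IB} = I_1 \cap I_2$, where $B/(I_1+I_2)$ has dimension $0$ while $B/I_1$ and $B/I_2$ have positive dimension. Consider the Mayer--Vietoris sequence
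\[ H^{d-1}_I(B) \to H^d_\fram(B) \to H^d_{I_1}(B) \oplus H^d_{I_2}(B). \]
The first term vanishes by assumption. The last term vanishes by the Hartshorne--Lichtenbaum theorem, since the completion of $B$ is a domain. This contradicts $H^d_\fram(B) \neq 0$.

A minimal prime $\frap$ of $I$ has height at most $\cd(I)$, so $\dim(A/\frap) \geq 2$. The ring $S = H^0((V_0)_{\mathrm{red}},\calO)$ therefore embeds in the product of the normalisations of these $A/\frap$, and is finite over $A$. By (1), $S$ has no non-trivial idempotents, so it is a strictly henselian local ring. Its units thus have $n$-th roots. As $n$-th roots of units lift uniquely along nilpotent thickenings, (2) follows.

For (3), suppose that $L \in K$ has prime order $n \neq p$. A trivialisation of $L^n$ defines a non-trivial $\mu_n$-torsor over $V$. This torsor is connected and normal, so it is $V_B$ for some extension $B$. Over $V_0$, it is the torsor of $n$-th roots of a unit, which is trivial by (2). This contradicts (1).
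\end{proof}

The next result is due to Hochster and Huneke \cite{HH} in characteristic $p$, and to Bhatt \cite[Theorem 5.1]{BhattCM} in mixed characteristic.

\begin{theorem}
\label{thm:cm}
If $(A,\fram)$ is an excellent normal local domain with $p \in \fram$, then $H^i_\fram(\overline{A}) = 0$ for $i < \dim(A)$.
\end{theorem}

It lets us approximate functions on thickenings of $\overline{V}_0$ by elements of $\overline{A}$, as long as the thickenings are understood in the derived sense. Put $C_n = \overline{A} \otimes^L_A A/I^n$, viewed also as a quasi-coherent complex on $X$, and put $R_n = H^0(V,C_n)$. The $C_n$ are commutative algebra objects of $D(A)$, so the $R_n$ form a projective system of $\overline{A}$-algebras under cup product.

\begin{lemma}
\label{lem:approx}
For every $m \geq 1$, there is an $n \geq m$ such that:
\begin{enumerate}
\item the image of $R_n \to R_m$ is contained in the image of $\overline{A} \to R_m$;
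\item the kernel of $\overline{A} \to R_n$ is contained in $I^m\overline{A}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are exact sequences, compatible as $n$ varies,
\[ H^0_\fram(C_n) \to \overline{A}/I^n\overline{A} \to R_n \to H^1_\fram(C_n). \]
By Theorem \ref{thm:cm}, $\R\Gamma_\fram(\overline{A}) \simeq M[-d]$ with $M = H^d_\fram(\overline{A})$. Hence $\R\Gamma_\fram(C_n) \simeq M[-d] \otimes^L_A A/I^n$, and $H^i_\fram(C_n) = \Tor^A_{d-i}(M,A/I^n)$. Since $d - 1 > \cd(I)$, Lemma \ref{lem:uniformtor} gives an $n$ such that $H^i_\fram(C_n) \to H^i_\fram(C_m)$ vanishes for $i = 0,1$. The case $i=1$ gives (1), and the case $i = 0$ gives (2).
\end{proof}

Torsion line bundles will be recognised as follows.

\begin{lemma}
\label{lem:rigid}
Let $B$ be an extension, and let $J \subset B$ be an ideal primary to the maximal ideal, with non-zero generators $x_1,\dots,x_h$. Suppose that $N \in \Pic(V_B)$ admits sections $\sigma_i \in H^0(V_B,N)$ and $\tau_j \in H^0(V_B,N^{-1})$ with
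\[ \sigma_i \tau_j \equiv x_i x_j \mod J^3 \qquad (1 \leq i,j \leq h) \]
in $H^0(V_B,\calO) = B$. Then $N$ is $p^\infty$-torsion.
\end{lemma}
\begin{proof}
Let $Z$ be the blowup of $\Spec(B)$ along $J$, with exceptional divisor $E$ and standard charts $Z_i$; thus $V_B = Z - E$. The function $\epsilon_{ij} = \sigma_i\tau_j/(x_ix_j)$ is regular on $Z_i \cap Z_j$, and restricts to $1$ on $E$. Let $\Omega_i \subset Z_i$ be the open set where $\epsilon_{ii}$ is invertible. The $\Omega_i$ cover $E$, and hence cover $Z$, since $Z$ is proper over the local ring $B$. The section $\sigma_i/x_i$ generates $N$ over $\Omega_i - E$, and
\[ \frac{\sigma_j/x_j}{\sigma_i/x_i} = \frac{\epsilon_{ji}}{\epsilon_{ii}} = \Big(\frac{\epsilon_{ij}}{\epsilon_{jj}}\Big)^{-1}. \]
These transition functions are units on $\Omega_i \cap \Omega_j$ that restrict to $1$ on $E$. They define an extension of $N$ to a line bundle $N'$ on $Z$ that is trivial on $E$.

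By Serre vanishing, there is an $n_0 \geq 1$ with $H^1(E,\calO_E(-nE)) = 0$ for $n \geq n_0$. All the groups $H^1(E,\calO_E(-nE))$ are killed by a power of $p$, so the kernel of $\Pic(n_0E) \to \Pic(E)$ is $p^\infty$-torsion. Hence $N'' = N'^{\,p^a}$ is trivial on $n_0E$ for some $a$. By the choice of $n_0$, a trivialisation lifts successively to every $nE$. The theorem on formal functions now gives a section of $N''$ on $Z$ that vanishes nowhere on $E$, and therefore nowhere on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
If $L^{q}$ is trivial for a power $q$ of $p$, then $(L,u)^q$ is the class of a unit on $V_0$. By Lemma \ref{lem:primetop} (2), it is divisible by every power of $\ell$. So is $(L,u)$, because $q$ is prime to $\ell$. For the converse, the order of the following choices matters.

{\em Step 1: the constants.} As $V$ is quasi-affine, $L$ and $L^{-1}$ are globally generated. We may thus choose finitely many $s_i \in H^0(V,L)$ and $t_i \in H^0(V,L^{-1})$ such that the elements $x_i = s_it_i$ are non-zero and generate an $\fram$-primary ideal $J$. Choose $n_0$ with $I^{n_0} \subset J^3$. Let $n_1$ be given by Lemma \ref{lem:approx} for $m = n_0$, and let $n_2$ be given by the same lemma for $m = n_1$.

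Let $\lambda \in H^1(\widehat{V},1+I\calO_{\widehat{V}})$ be the class of $(\widehat{L},u)$. By Lemma \ref{lem:formalgroup} (2), some power $q$ of $p$ kills the image of $\lambda$ in $G_{n_2}$. Choose a power $r$ of $\ell$ with $r \geq q$. The class $(q/r)\lambda$ is defined by Lemma \ref{lem:formalgroup} (1), and it too dies in the $p^\infty$-torsion group $G_{n_2}$. Let $\calN$ be the corresponding line bundle on $\widehat{V}$, and fix a trivialising section $w$ of $\calN/I^{n_2}\calN$.

{\em Step 2: algebraising $\calN$.} By hypothesis, there are an extension $B$ and a pair $(N_1,v) \in \Pic(V_B,(V_B)_0)$ with $(N_1,v)^r \simeq (L_B,u)$. Put $N = N_1^q$. By Lemma \ref{lem:formalgroup} (1) for $V_B$, the class of $(\widehat{N}_1,v)$ is the pullback of $\lambda/r$. We may therefore identify $\widehat{N}$ with the pullback of $\calN$ to $\widehat{V_B}$.

After enlarging $B$, we can write $s_i = \alpha_i^r$ and $t_i = \beta_i^r$ for rational sections $\alpha_i$ of $N_1$ and $\beta_i$ of $N_1^{-1}$. These sections are regular, as $V_B$ is normal. Put
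\[ y_i = \alpha_i^q \in H^0(V_B,N), \qquad z_i = \beta_i^q \cdot (\alpha_i\beta_i)^{r-q} \in H^0(V_B,N^{-1}). \]
Then $y_iz_i = x_i$. This is where $r \geq q$ is used.

{\em Step 3: approximating $w$.} Let $\calB$ be the pushforward of $\calO_{V_B}$ to $V$. The sections $z_i$ and $y_j$ define $\calO_{\widehat{V}}$-linear maps $\calN \to \widehat{\calB}$ and $\calN^{-1} \to \widehat{\calB}$, whose product is the map $\calO_{\widehat{V}} \to \widehat{\calB}$ given by $z_iy_j \in B$. Apply $- \otimes^L_A A/I^{n_2}$ to these maps. Since $\calN^{\pm 1}$ is flat over $A$, the sources become $\calN^{\pm 1}/I^{n_2}\calN^{\pm 1}$. For the targets, the natural map
\[ \calB \otimes^L_A A/I^{n_2} \to \widehat{\calB} \otimes^L_A A/I^{n_2} \]
is an isomorphism, because $\widehat{V} \to V$ is flat and the cohomology sheaves on the left are coherent and killed by $I^{n_2}$. Evaluating on $w$ and $w^{-1}$, and then passing from $B$ to $\overline{A}$, we obtain elements $z_i(w)$ and $y_j(w^{-1})$ of $R_{n_2}$. By naturality of the cup product, $z_i(w) \cdot y_j(w^{-1}) = z_iy_j$.

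By the choice of $n_2$, there are $a_i,b_j \in \overline{A}$ with the same images in $R_{n_1}$ as $z_i(w)$ and $y_j(w^{-1})$ respectively. By the choice of $n_1$,
\[ a_ib_j - z_iy_j \in I^{n_0}\overline{A} \subset J^3\overline{A}. \]
Enlarge $B$ so that it contains the $a_i$ and $b_j$, and so that these differences lie in $J^3B$. The sections $\sigma_i = a_iy_i$ of $N$ and $\tau_j = b_jz_j$ of $N^{-1}$ then satisfy
\[ \sigma_i\tau_j = (a_ib_j)(y_iz_j) \equiv (z_iy_j)(y_iz_j) = x_ix_j \mod J^3B. \]

{\em Step 4: descent.} Lemma \ref{lem:rigid} shows that $N$ is torsion. Since $N^r \simeq L_B^q$, so is $L_B$. As $V$ is normal, there is a norm map $\Pic(V_B) \to \Pic(V)$ sending $L_B$ to $L^{[B:A]}$. Hence $L$ is torsion, and Lemma \ref{lem:primetop} (3) finishes the proof.
\end{proof}

To verify the divisibility condition, we use the following results of Gabber. The first is the affine Lefschetz theorem \cite[Expos\'e XV]{ILO}; the second combines finiteness and duality \cite[Expos\'es XIII and XVII]{ILO}.

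\begin{theorem}
\label{thm:gabber}
Let $(B,\fran)$ be an excellent strictly henselian local domain of dimension $d$. Let $\ell$ be a prime invertible in $B$, and put $\Lambda = \Z/\ell \simeq \mu_\ell$.
\begin{enumerate}
\item Every affine open subscheme of $\Spec(B)$ has $\ell$-cohomological dimension at most $d$.
\item Derived pushforward between open subschemes of $\Spec(B)$ preserves $D^b_c(-,\Lambda)$. There is a complex $\Omega \in D^b_c(\Spec(B),\Lambda)$ with $\R\Gamma_\fran(\Omega) \simeq \Lambda$, and with $\Omega \simeq \Lambda[2d]$ over the regular locus, such that $D = \R\underline{\Hom}(-,\Omega)$ satisfies biduality on $D^b_c$ of each open subscheme.
\end{enumerate}
\end{theorem}

\begin{proposition}
\label{prop:divisible}
If $A$ is strictly henselian, $\ell$ is invertible in $A$, and $\cd_\ell(U) \leq 2d-4$, then $\Pic(\overline{V},\overline{V}_0)$ is $\ell$-divisible.
\end{proposition}
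\begin{proof}
We work in the \'etale topology, and write $j$ for the inclusion of $U$ in $X$ or $V$, and for its base changes. The group in question is $H^1(\overline{V},\G)$, where $\G$ is the sheaf of units restricting to $1$ on $\overline{V}_0$. The $\ell$-th power map on $\G$ is surjective with kernel $j_!\mu_\ell$. It therefore suffices to show that $H^2(\overline{V},j_!\Lambda) = 0$. By passage to the limit, this amounts to the vanishing of $H^2(V_B,j_!\Lambda) \to H^2(\overline{V},j_!\Lambda)$ for every extension $(B,\fran)$.

Let $\iota:U^\circ \to U_B$ be the inclusion of the regular locus, let $\rho:\overline{V} \to V_B$ be the projection, and let $\gamma$ be the inclusion of the generic point of $\overline{U}$. Since $\overline{U}$ is normal with algebraically closed function field, $\R\gamma_*\Lambda = \Lambda$. Since $\rho\gamma$ factors through $\iota$, the map $\Lambda \to \rho_*\Lambda = \R(\rho\gamma)_*\Lambda$ on $U_B$ factors through $\R\iota_*\Lambda$. Moreover, $\rho$ is integral, so $\rho_*$ is exact and commutes with $j_!$. The map under consideration thus factors through $H^2(V_B,F)$, where $F = j_!\R\iota_*\Lambda$.

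The stalk of $F$ at $\fran$ is zero, so $H^2(V_B,F) = H^3_\fran(F)$. By Theorem \ref{thm:gabber} (2), we have $DF \simeq \R j_* \iota_!\Lambda[2d]$ and
\[ \R\Gamma_\fran(F) \simeq \R\Gamma_\fran(DDF) \simeq \R\Hom\big((DF)_\fran,\Lambda\big) \simeq \R\Hom\big(\R\Gamma(U_B,\iota_!\Lambda)[2d],\Lambda\big). \]
Hence $H^3_\fran(F)$ is dual to $H^{2d-3}(U_B,\iota_!\Lambda)$. This group vanishes, because $U_B \to U$ is finite and $\cd_\ell(U) \leq 2d-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Lemma \ref{lem:basechange} allows us to replace $A$ by $A^\sh$. Now combine Proposition \ref{prop:divisible} and Theorem \ref{thm:charp}.
\end{proof}

\begin{remark}
\label{rmk:affine}
If $U$ is a union of $c \geq 1$ affine open subschemes, then $\cd(I) \leq c$ by \v{C}ech cohomology, and $\cd_\ell(U^\sh) \leq d + c - 1$ by Theorem \ref{thm:gabber} (1) and Mayer--Vietoris. All hypotheses of Theorem \ref{thm:main} thus hold if $c \leq d-3$. If $\cd(I) = 1$, then $U$ is affine by \eqref{eq:cdU} and Serre's criterion. In particular, the \'etale hypothesis follows from the coherent one when $d = 4$.
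\end{remark}

\subsection{Characteristic $0$}
\label{ss:char0}

We return to Notation \ref{not:setup}. The groups $H^1(V,\calO_V) = H^2_\fram(A)$ and $H^1(V_0,\calO_{V_0}) = H^2_\fram(A/I)$ do not change under completion. By Lemma \ref{lem:basechange}, Theorem \ref{thm:main} (1) is therefore a consequence of:

\begin{theorem}
\label{thm:char0}
Assume that $A$ is complete and contains $\Q$, and that $\cd(I) \leq d-3$. Then $K$ is isomorphic to $K_a := \ker\big(H^1(V,\calO_V) \to H^1(V_0,\calO_{V_0})\big)$.
\end{theorem}

These assumptions hold for the rest of \S \ref{sec:kernel}. The exponential is used in a remark of \cite{BdJ} to treat hypersurfaces in $S_3$ rings. We shall use it on a resolution, where vanishing theorems make up for the lack of depth; compare \cite{RS} in the projective setting.

\begin{notation}
\label{not:res}
Fix a coefficient field $k \subset A$. Using \cite{Hironaka}, fix a projective birational map $\pi:X' \to X$ with $X'$ regular such that $W = (X'_0)_{\mathrm{red}}$ is a simple normal crossings divisor. Put $\calI = \calO_{X'}(-W)$, $E = \pi^{-1}(\fram)_{\mathrm{red}}$, $V' = \pi^{-1}(V)$ and $U' = \pi^{-1}(U) = X' - W$. Let $\omega$ be the dualising sheaf of $X'$. For an open $T \subset X$, a line bundle on $\pi^{-1}(T)$ is {\em numerically trivial} if it has degree $0$ on every curve in a fibre of $\pi$.
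\end{notation}

A line bundle $N$ on $X'$ that is trivial on $E$ is numerically trivial. Indeed, if $H$ is $\pi$-ample, then $N^m \otimes H$ is ample on $E$, and hence $\pi$-ample, for every $m \in \Z$. We also recall the duality
\begin{equation}
\label{eq:duality}
H^i_E(X',N) \simeq H^{d-i}(X',\omega \otimes N^{-1})^\vee,
\end{equation}
which is natural in the line bundle $N$ \cite[p.~188]{Lipman}. In particular, the left hand side is an artinian $A$-module.

We need the following special cases of the Kawamata--Viehweg vanishing theorem and of the injectivity theorem of Esnault--Viehweg, Ambro and Fujino. In the present generality, they are due to Murayama; see \cite[Theorem A(i)]{MurVan} and \cite[Theorem A(i)]{MurInj} respectively. The bigness condition in the former is automatic, since $\pi$ is birational.

\begin{theorem}
\label{thm:vanishing}
\leavevmode
\begin{enumerate}
\item If $T \subset X$ is open and $N$ is numerically trivial on $\pi^{-1}(T)$, then $\R^i\pi_*(\omega \otimes N) = 0$ on $T$ for $i > 0$.
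\item The map $H^i(X',\omega(W)) \to H^i(X',\omega(nW))$ is injective for all $i$ and all $n \geq 1$.
\end{enumerate}
\end{theorem}

We first compare $V'$ with its formal completion, and then with $X'$.

\begin{lemma}
\label{lem:compareformal}
Let $N$ be a line bundle on $V'$ whose restriction to $U'$ is numerically trivial. Then $H^i(V',N) \to H^i(\widehat{V'},\widehat{N})$ is bijective for $i \leq 1$.
\end{lemma}
\begin{proof}
Extend $N$ to a line bundle on the regular scheme $X'$. The homotopy fibre of $\R\Gamma(V',N) \to \R\Gamma(\widehat{V'},\widehat{N})$ is $C = \R\lim_n \R\Gamma(V',N(-nW))$, so it suffices to show that $H^i(C) = 0$ for $i \leq 2$. As $A$ is $I$-adically complete, the theorem on formal functions gives $\R\lim_n \R\Gamma(X',N(-nW)) = 0$. Hence
\[ C \simeq \R\lim_n \R\Gamma_E(X',N(-nW))[1]. \]
Projective systems of artinian modules have no $\R^1\lim$. Using \eqref{eq:duality} and then Theorem \ref{thm:vanishing} (1), we get
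\begin{align*}
H^i(C) &\simeq \lim_n H^{i+1}_E(X',N(-nW)) \simeq \Big(\colim_n H^{d-i-1}(X',\omega \otimes N^{-1}(nW))\Big)^\vee \\
&\simeq H^{d-i-1}(U',\omega \otimes N^{-1})^\vee \simeq H^{d-i-1}\big(U,\pi_*(\omega \otimes N^{-1})\big)^\vee.
\end{align*}
For $i \leq 2$, we have $d-i-1 \geq \cd(I)$, so this vanishes by \eqref{eq:cdU}.
\end{proof}

\begin{lemma}
\label{lem:comparevertex}
Let $N$ be either $\calI$ or a numerically trivial line bundle on $X'$. Then $H^i(X',N) \to H^i(V',N)$ is bijective for $i \leq 1$.
\end{lemma}
\begin{proof}
By \eqref{eq:duality}, it suffices to show that $H^{j}(X',\omega \otimes N^{-1}) = 0$ for $j \geq d-2$. If $N$ is numerically trivial, this is Theorem \ref{thm:vanishing} (1). If $N = \calI$, then Theorem \ref{thm:vanishing} gives an injection
\[ H^j(X',\omega(W)) \hookrightarrow \colim_n H^j(X',\omega(nW)) = H^j(U',\omega) = H^j(U,\pi_*\omega), \]
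and the target vanishes by \eqref{eq:cdU}.
\end{proof}

Put $P = H^1(X',\calI)$. The two lemmas give isomorphisms
\begin{equation}
\label{eq:isos}
P \simeq H^1(\widehat{V'},\widehat{\calI}) \qquad \text{and} \qquad H^1(X',\calO) \simeq H^1(V',\calO) \simeq H^1(\widehat{V'},\calO).
\end{equation}
Since $\pi_*\calO_{X'} = \calO_X$, pullback identifies $\Pic(V)$ with a subgroup of $\Pic(V')$, and $H^1(V,\calO)$ with a subgroup of $H^1(V',\calO)$. By the theorem on formal functions, the pushforward of $\calO_{\widehat{V'}}$ is $\calO_{\widehat{V}}$, so the maps
\begin{equation}
\label{eq:inj}
\Pic(\widehat{V}) \to \Pic(\widehat{V'}) \qquad \text{and} \qquad H^1(\widehat{V},\calO) \to H^1(\widehat{V'},\calO)
\end{equation}
are injective as well. There are two homomorphisms out of $P$. The first is the natural map $a:P \to H^1(X',\calO) = H^1(V',\calO)$. The second is the composite
\[ e: P \to H^1(\widehat{X'},\widehat{\calI}) \stackrel{\exp}{\simeq} H^1(\widehat{X'},1+\widehat{\calI}) \to \Pic(\widehat{X'}) \simeq \Pic(X'), \]
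whose last step is Grothendieck's existence theorem. Each $e(\eta)$ is trivial on $W \supset E$, and is thus numerically trivial. The following comparison of $a$ and $e$ is proved in \S \ref{ss:density}.

\begin{proposition}
\label{prop:exp}
Let $\eta \in P$.
\begin{enumerate}
\item $e(\eta)|_{V'}$ is trivial if and only if $a(\eta) = 0$.
\item $e(\eta)|_{V'}$ lies in $\Pic(V)$ if and only if $a(\eta)$ lies in $H^1(V,\calO)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:char0}]
Let $P_0 \subset P$ be the subgroup on which the equivalent conditions of Proposition \ref{prop:exp} (2) hold. For $\eta \in P_0$, define $L_\eta \in \Pic(V)$ by $\pi^*L_\eta \simeq e(\eta)|_{V'}$. By Proposition \ref{prop:exp} (1), the rule $L_\eta \mapsto a(\eta)$ is a well-defined isomorphism, which we call $\log$, from a subgroup of $\Pic(V)$ onto a subgroup of $H^1(V,\calO)$. We must show that $\log$ is defined on $K$ and maps $K$ onto $K_a$. For $\xi \in H^1(\widehat{V},I\calO_{\widehat{V}})$, let $\eta(\xi) \in P$ be the class corresponding to $\pi^*\xi \in H^1(\widehat{V'},\widehat{\calI})$ under \eqref{eq:isos}.

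Let $L \in K$. Then $\widehat{L} \simeq \exp(\xi)$ for some $\xi \in H^1(\widehat{V},I\calO_{\widehat{V}})$; put $\eta = \eta(\xi)$. The line bundle $N = \pi^*L \otimes e(-\eta)|_{V'}$ is numerically trivial, and $\widehat{N}$ is trivial. Lemma \ref{lem:compareformal}, applied to $N$, $N^{-1}$ and $\calO_{V'}$, lifts a trivialisation of $\widehat{N}$ and its inverse to mutually inverse sections on $V'$. Hence $N$ is trivial, so $\eta \in P_0$ and $L = L_\eta$. The classes $\log(L) = a(\eta)$ and $\xi$ have the same image in $H^1(\widehat{V'},\calO)$, and therefore in $H^1(\widehat{V},\calO)$ by \eqref{eq:inj}. As $\xi$ dies on $V_0$, we get $\log(L) \in K_a$.

Conversely, let $\alpha \in K_a$. Lift it to $H^1(V,I\calO_V)$, let $\xi$ be the image of this lift in $H^1(\widehat{V},I\calO_{\widehat{V}})$, and put $\eta = \eta(\xi)$. Then $a(\eta)$ and $\alpha$ agree on $\widehat{V'}$, so $a(\eta) = \alpha$ by \eqref{eq:isos}. In particular, $\eta \in P_0$. The line bundles $\widehat{L}_\eta$ and $\exp(\xi)$ become isomorphic on $\widehat{V'}$, so they are isomorphic by \eqref{eq:inj}. Thus $L_\eta \in K$ and $\log(L_\eta) = \alpha$.
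\end{proof}

\subsection{A density argument}
\label{ss:density}

It remains to prove Proposition \ref{prop:exp}. The main point is that the exponential of a cohomology class is trivial on an infinitesimal fibre of $V' \to V$ exactly when the class itself vanishes there.

\begin{lemma}
\label{lem:fibre}
Let $\frap \subset A$ be a prime with $\dim(A/\frap) = 1$, let $n \geq 1$, and put $T = X' \times_X \Spec(A_\frap/\frap^nA_\frap)$. For $\eta \in P$, the line bundle $e(\eta)|_T$ is trivial if and only if $a(\eta)|_T = 0$ in $H^1(T,\calO_T)$.
\end{lemma}
\begin{proof}
Put $R = A/\frap^n$ and choose $x \in \fram - \frap$. Then $R$ is finite over $k[[x]]$, and $T$ is the generic fibre of the projective $k[[x]]$-scheme $X'_R$. Put $F = k((x))$ and $S = k[t][[x]]$. Since $E \subset W$, the image of $\calI$ in $\calO_{X'_R}$ is nilpotent modulo $x$. Thus $\exp(t\eta)$ defines a line bundle on the $x$-adic completion of $X'_R \otimes_{k[[x]]} S$, which algebraises to a line bundle $\calN$. By uniqueness of algebraisations, $\calN$ has two properties:
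\begin{enumerate}
\item[(a)] For $m \in \Z$, its reduction modulo $t-m$ is $e(\eta)^m|_{X'_R}$.
\item[(b)] For $i \geq 1$, its reduction modulo $t^i$ is the image of $a(\eta)|_{X'_R}$ under the map on $H^1$ induced by the homomorphism $\calO \to (\calO[t]/t^i)^*$, $g \mapsto \exp(tg)$.
\end{enumerate}
The Picard functor of the projective $F$-scheme $T$ is represented by a group scheme $\mathbf{Pic}_{T/F}$, whose zero section is a closed immersion \cite[\S 8.2]{BLR}. For a finite $F$-algebra $F'$, the map $\Pic(T \otimes_F F') \to \mathbf{Pic}_{T/F}(F')$ is injective, since its kernel is the Picard group of the artinian ring $H^0(T,\calO_T) \otimes_F F'$. Now $\calN$ defines a map $\Spec(S[1/x]) \to \mathbf{Pic}_{T/F}$. Let $\mathfrak{a} \subset S[1/x]$ be the ideal of the preimage of the zero section.

Suppose that $e(\eta)|_T$ is trivial. By (a), every element of $\mathfrak{a}$ vanishes at $t = m$ for all $m \in \Z$. Such an element is a Laurent series in $x$ whose coefficients are polynomials in $t$. As $k$ has characteristic $0$, these polynomials are zero, so $\mathfrak{a} = 0$. Now (b) for $i = 2$ shows that $a(\eta)|_T = 0$.

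Conversely, suppose that $a(\eta)|_T = 0$. By (b), we have $\mathfrak{a} \subset (t^i)$ for all $i$, so again $\mathfrak{a} = 0$. Now (a) for $m = 1$ shows that $e(\eta)|_T$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
For (1), Lemma \ref{lem:comparevertex} applied to $e(\pm\eta)$ shows that $e(\eta)|_{V'}$ is trivial if and only if $e(\eta)$ is. Let $\mathfrak{X}$ be the formal completion of $X'$ along $E$, and let $\calJ \subset \calO_{\mathfrak{X}}$ be the ideal of $E$. The $k$-scheme $E$ is reduced, and is geometrically connected by Zariski's theorem, so $H^0(E,\calO_E) = k$. Hence the maps
\[ H^1(\mathfrak{X},\calJ) \to H^1(\mathfrak{X},\calO) = H^1(X',\calO) \qquad \text{and} \qquad H^1(\mathfrak{X},1+\calJ) \to \Pic(\mathfrak{X}) = \Pic(X') \]
are injective. If $\eta'$ is the image of $\eta$ in $H^1(\mathfrak{X},\calJ)$, then the first map sends $\eta'$ to $a(\eta)$, and the second sends $\exp(\eta')$ to $e(\eta)$. Since $\exp:\calJ \to 1+\calJ$ is an isomorphism, (1) follows.

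For (2), note that the closed points of $V$ are the primes $\frap$ of Lemma \ref{lem:fibre}. By the Leray spectral sequence, $a(\eta)$ lies in $H^1(V,\calO)$ if and only if it dies in $(\R^1\pi_*\calO)_\frap$ for each such $\frap$. By the theorem on formal functions, this means that $a(\eta)|_T = 0$ for every $T$ as in Lemma \ref{lem:fibre}.

Similarly, a line bundle $N$ on $V'$ lies in $\Pic(V)$ if and only if it is trivial on every such $T$. To see sufficiency, fix $\frap$ and let $n$ vary. The modules $H^0(T,N|_T)$ have finite length, so they satisfy the Mittag-Leffler condition. Their stable image on the fibre over $\frap$ therefore contains a nowhere vanishing section. By the theorem on formal functions, this section lifts to the preimage of a neighbourhood of $\frap$, and it trivialises $N$ after shrinking the neighbourhood. Thus $N$ is trivial locally over $V$, and $\pi_*N$ is a line bundle with pullback $N$. Now (2) follows from Lemma \ref{lem:fibre}.
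\end{proof}

\section{Examples}
\label{sec:ex}

We now show that the hypotheses of Theorem \ref{thm:main} cannot be weakened in the obvious ways. The basic example is the cone over the diagonal of $\P^c \times \P^c$.

\begin{example}
\label{ex:diagonal}
Fix $c \geq 1$. Grade $\Z[x,y] = \Z[x_0,\dots,x_c,y_0,\dots,y_c]$ by $\deg(x_i) = 1$ and $\deg(y_i) = -1$, and let $\mathfrak{d}$ be the ideal generated by the minors $\Delta_{ij} = x_iy_j - x_jy_i$. Let $S$ be one of the graded regular domains
\[ \Q[x,y], \qquad \Z[x,y]/(p), \qquad \Z[x,y]/(p - \Delta_{01}). \]
The degree $0$ part $S_0$ is a direct summand of $S$, and hence is normal. The elements $x_iy_j$ generate a maximal ideal $\fran \subset S_0$, whose residue field $k$ is $\Q$ in the first case and $\F_p$ in the other two. Put $A = (S_0)_\fran$, which has dimension $d = 2c+1$, and let $I \subset A$ be generated by the $\Delta_{ij}$.

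Where $x_iy_j$ is invertible, $x_i$ is a unit of degree $1$. The module $S_1$ therefore defines a line bundle $L$ on $V$, and $L^n$ is defined by $S_n$. As $\fran S$ has height $c+1 \geq 2$, we have $H^0(V,L^n) = (S_n)_\fran$. For $n > 0$, the vector space $S_n/\fran S_n = k[x]_n$ has dimension greater than $1$, so $L$ has infinite order. On the other hand, $V_0$ is covered by the open sets where $x_iy_i$ is invertible, and the degree $2$ units $x_i/y_i$ glue to a trivialisation of $L^2|_{V_0}$. Hence $L^2$ is an element of infinite order in $K$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $S = \Z[x,y]/(p-g)$ in Example \ref{ex:diagonal}, with $g = 0$ or $g = \Delta_{01}$. Lyubeznik, Singh and Walther \cite[Theorem 1.2]{LSW} show that $H^j_{\mathfrak{d}}(\Z[x,y])$ is a $\Q$-vector space whenever $j$ differs from the height $c$ of $\mathfrak{d}$. Since $g \in \mathfrak{d}$ acts locally nilpotently on this module, $p-g$ acts bijectively on it for $j > c$. The long exact sequence gives $H^j_{\mathfrak{d}}(S) = 0$ for $j > c$; for $g = 0$, this is a case of the vanishing theorem of Peskine and Szpiro \cite{PS}. Passing to degree $0$ and localising, we get $\cd(I) \leq c$.
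\end{proof}

\begin{remark}
In all three cases of Example \ref{ex:diagonal}, the ideal $I$ is generated up to radical by the $2c-1 = d-2$ sums $\sum_{i<j,\ i+j = m} \Delta_{ij}$. Indeed, if a $2 \times (c+1)$ matrix over a field has rank $2$ and pivot columns $i < j$, then $\Delta_{ij}$ is the only non-zero term of the sum with $m = i+j$. By Remark \ref{rmk:affine}, $\cd(I) \leq d-2$ and $\cd_\ell(U^\sh) \leq 2d-3$. Hence $2d-4$ cannot be replaced by $2d-3$ in Theorem \ref{thm:main} (2). For $S = \Q[x,y]$, the Segre cone $A$ is Cohen--Macaulay and yet $K \neq 0$, so $d-3$ cannot be replaced by $d-2$ in Theorem \ref{thm:main} (1).
\end{remark}

Already in dimension $4$, Theorem \ref{thm:main} applies to subschemes that contain no hypersurface.

\begin{example}
\label{ex:noci}
Let $Z$ be a smooth projective threefold over an algebraically closed field, with an ample line bundle $H$. Let $D \subset Z$ be an ample prime divisor whose class is not a rational multiple of $H$. Let $A$ be the local ring of $\bigoplus_{n \geq 0} H^0(Z,H^n)$ at the vertex, and let $I$ be the ideal of the cone over $D$. As $Z-D$ is affine, so is $U$, and Theorem \ref{thm:main} applies in every characteristic. However, $\Spec(A/I)$ is a prime divisor of infinite order in the class group $\Pic(Z)/\Z H$ of $A$. It therefore does not contain the support of any complete intersection of dimension $3$.
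\end{example}

In residue characteristic $p$, we have not determined exactly which bounds on $\cd(I)$ suffice without an \'etale hypothesis. Theorem \ref{thm:counter} rules out any bound that allows $d = 2\,\cd(I)+1$, and leaves the following open.

\begin{question}
If $A$ has residue characteristic $p > 0$ and $d \geq 2\,\cd(I) + 2$, is $K$ always $p^\infty$-torsion?
\end{question}

By Theorem \ref{thm:main} and Remark \ref{rmk:affine}, the answer is yes when $\cd(I) = 1$.

\begin{thebibliography}{LSW16}

\bibitem[Bha20]{BhattCM}
B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BdJ14]{BdJ}
B.~Bhatt and A.~J.~de~Jong, \emph{Lefschetz for local Picard groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 833--849; arXiv:1302.3189.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

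\bibitem[dFL19]{dFL}
T.~de~Fernex and C.~C.~Lau, \emph{Grothendieck--Lefschetz for ample subvarieties}, arXiv:1911.10385.

\bibitem[Gro68]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Har70]{HartshorneAmple}
R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem[Hir64]{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[HH92]{HH}
M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem[ILO14]{ILO}
L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

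\bibitem[Kol13]{KollarGL}
J.~Koll\'ar, \emph{Grothendieck--Lefschetz type theorems for the local Picard group}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 267--285; arXiv:1211.0317.

\bibitem[Kol14]{KollarMaps}
J.~Koll\'ar, \emph{Maps between local Picard groups}, arXiv:1407.5108.

\bibitem[Lip78]{Lipman}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[LSW16]{LSW}
G.~Lyubeznik, A.~K.~Singh, and U.~Walther, \emph{Local cohomology modules supported at determinantal ideals}, J. Eur. Math. Soc. \textbf{18} (2016), 2545--2578.

\bibitem[Mur24]{MurInj}
T.~Murayama, \emph{Injectivity theorems and cubical descent for schemes, stacks, and analytic spaces}, arXiv:2406.10800.

\bibitem[Mur25]{MurVan}
T.~Murayama, \emph{Relative vanishing theorems for $\mathbf{Q}$-schemes}, Algebr. Geom. \textbf{12} (2025), 84--144; arXiv:2101.10397.

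\bibitem[Ott12]{Ottem}
J.~C.~Ottem, \emph{Ample subvarieties and $q$-ample line bundles}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[RS06]{RS}
G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem[SP]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
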